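# On the cycle space of arbitrary infinite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The topological cycle space of Diestel and Kühn carries the classical theory of cycles from finite to locally finite graphs. We carry it to connected graphs of arbitrary cardinality, without identifying any vertices. Our circles live in a Hausdorff compactification of the graph by its ends, its critical vertex sets and limit edges. We prove that their thin sums are characterised by even cuts, and that every such sum splits into circuits sharing no edge of the graph. Every connected graph has a compact topological spanning tree, and its fundamental circuits generate the cycle space. For 3-connected graphs we also extend Tutte's generating theorem and the planarity criteria of MacLane and Kelmans.

## 1 Introduction

The cycle space of a finite connected graph rests on three theorems. Its elements are the edge sets that meet every cut evenly, each of them is a disjoint union of cycles, and the fundamental cycles of any spanning tree generate it. Diestel and Kühn [7, 8] showed that all three survive in a locally finite graph $G$, once cycles are replaced with circles in the Freudenthal compactification $|G|$ and infinite sums are admitted. Bruhn [2] then extended Tutte's theorem on peripheral cycles, and Bruhn and Stein [3] extended the planarity criteria of MacLane and Kelmans.

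A single vertex of infinite degree destroys this picture. Join a vertex $x$ to every vertex of a ray $v_0v_1\ldots$. The triangles $xv_iv_{i+1}$ cover each edge at most twice, so one should be allowed to add them up. But their sum is the ray $xv_0v_1\ldots$, which has odd degree at $x$.

Three ways around this have been explored. One may forbid such sums [7, Part II]. One may restrict the class of graphs and identify ends with the vertices dominating them [8]. Or one may identify all points that no finite cut separates, which yields the space ETop; see [9, 17]. The last approach applies to all graphs, but it turns every infinitely edge-connected graph into a bouquet of loops. The planar Farey graph and the complete graph $K_{\aleph_0}$ then have the same cycle space.

Diestel [5] proposed to compactify arbitrary graphs by their tangles instead. Kurkofka [10] examined whether this supports a cycle space theory, a task he ranks among the most important in infinite graph theory. He found that the tangle compactification lacks the expected spanning trees. As a remedy he sketched a Hausdorff compactification $\Lambda G$, in which *limit edges* join each tangle to the vertices it cannot be separated from. He conjectured that $\Lambda G$ has topological spanning trees, and left open how its circles should be added.

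In this paper we supply such a theory for all connected graphs. We keep the limit edges, but use the critical vertex sets of [10, 11] in place of the ultrafilter tangles. The other main change is that a sum records a parity for whole bundles of edges, and not only for single edges.

**Section 3.** Given a finite vertex set $X$, contract every component of $G-X$, merge every infinite class of components with a common neighbourhood into one vertex, and merge parallel edges. This leaves a finite graph $G_X$. Our compactification $\hat G$ is the inverse limit of these graphs.

A *chain* $z$ is a compatible choice of edge sets $z_X\subseteq E(G_X)$. The edge set of a circle in $\hat G$, a *circuit*, defines a chain. A family of chains is *thin* if, for every $X$, only finitely many of its members are non-zero at $X$. The *cycle space* $\mathcal C(G)$ consists of the sums of thin families of circuits. For locally finite $G$ all these notions are the usual ones. In the example above the triangles form a thin family, and their sum is the circle that runs along the ray and returns to $x$ by a limit edge.

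**Section 4.** We show that $\hat G$ retracts onto the compactifications of many smaller subgraphs. This is our tool for uncountable graphs.

**Section 5.** Here we prove our main result.

**Theorem 5.2.1.** *Let $G$ be any connected graph. The following are equivalent for every chain $z$:*

1. *$z\in\mathcal C(G)$.*
2. *For every $X$, the set $z_X$ meets every cut of $G_X$ evenly.*
3. *$z$ is a limit of finite sums of finite cycles of $G$.*
4. *$z$ is the sum of a thin family of circuits no two of which share an edge of $G$.*

*The circuits in (4) can be chosen inside the support of $z$.*

On the edges of $G$ itself, the familiar criterion reappears.

**Corollary 5.2.2.** *A set $D\subseteq E(G)$ meets every finite cut evenly if and only if it is a disjoint union of sets $E(C)\cap E(G)$, where the $C$ are circles in $\hat G$.*

**Section 6.** We prove the counterpart for $\hat G$ of Kurkofka's conjecture. Our trees are compact and uniquely arcwise connected. Ordinary arcs suffice, however large the graph is. A set *generates* $\mathcal C(G)$ if its finite sums are dense in $\mathcal C(G)$.

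**Theorems 6.2.1 and 6.3.1.** *Every connected graph has a topological spanning tree in $\hat G$. The fundamental circuits of any such tree generate $\mathcal C(G)$.*

**Section 7.** Unlike the cycle space of ETop, ours detects planarity.

**Theorems 7.1.1 and 7.2.1.** *Let $G$ be any 3-connected graph. Its peripheral circuits generate $\mathcal C(G)$, and the following are equivalent:*

1. *$G$ is planar.*
2. *The peripheral circuits form a sparse set.*
3. *$\mathcal C(G)$ has a sparse generating set.*

Section 8 lists what these results leave open.

## 2 Definitions & general facts

### 2.1 Basic notation

Graphs are simple, and undefined notation follows [4]. Throughout, $G=(V,E)$ is a connected graph of arbitrary cardinality. We also regard graphs as metric spaces whose edges have length 1, and write $\mathring e$ for the interior of an edge $e$. We call $G$ *planar* if all its finite subgraphs are planar.

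Let $\mathcal X$ be the set of finite subsets of $V$, ordered by inclusion. For $Y\subseteq X\in\mathcal X$, let $\mathcal K_X(Y)$ be the set of components of $G-X$ whose neighbourhood is exactly $Y$. These are the members of $\mathcal K_Y(Y)$ that avoid $X$. The set $Y$ is *critical* if $\mathcal K_Y(Y)$ is infinite. We do not distinguish between a component and its vertex set.

Edge sets are added modulo 2. In a finite graph, $\partial F$ is the set of vertices of odd degree in the edge set $F$. We call $F$ *even* if $\partial F=\emptyset$, or equivalently if $F$ meets every cut evenly.

A map between graphs is *simplicial* if it sends adjacent vertices to adjacent or equal vertices. We extend it linearly over the edges, some of which it may collapse. It *pushes forward* a finite edge set $F$ to the set of edges with an odd number of preimages in $F$. Pushing forward is linear and preserves evenness.

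### 2.2 Inverse limits

A *continuum* is a compact connected Hausdorff space. We use the following standard facts about inverse limits over directed sets, with projections $p_X$.

- **(I1)** An inverse limit of non-empty finite sets is non-empty. An inverse limit of continua is a continuum.
- **(I2)** In an inverse limit of compact Hausdorff spaces, a closed set $A$ contains every point $y$ with $p_X(y)\in p_X(A)$ for all $X$. Disjoint closed sets have disjoint images under $p_X$ for all large $X$.

### 2.3 Classical tools

- **(T1)** *Star-comb lemma* [4]. Let $A$ be an infinite vertex set in a connected graph. Then the graph contains a ray with infinitely many disjoint paths to $A$, or a subdivided infinite star with all leaves in $A$.
- **(T2)** [4] Every countable connected graph has a normal spanning tree $F$. If $Z$ is a non-empty down-closed vertex set of $F$, then every component of the graph minus $Z$ is joined to $Z$ by exactly one edge of $F$. This edge ends in the greatest neighbour of the component.
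- **(T3)** [6] Every choice of components $K_X$ of $G-X$, one for each $X\in\mathcal X$, with $K_X\supseteq K_{X'}$ for $X\subseteq X'$, is induced by a unique end.
- **(T4)** *MacLane* [4]. A finite graph is planar if its cycle space has a generating set in which every edge lies in at most two members.
- **(T5)** [14] Every component of a non-empty closed proper subset of a continuum meets the boundary of that subset. A metric continuum that is a finite union of connected sets of diameter less than $\epsilon$, for every $\epsilon>0$, is locally connected and hence arcwise connected.

## 3 A Hausdorff compactification with limit edges

### 3.1 Construction

For $X\in\mathcal X$, the *$X$-cells* are the following sets:

- the singletons $\{x\}$ with $x\in X$;
- the components of $G-X$ whose neighbourhood is not critical;
- the sets $\bigcup\mathcal K_X(Y)$ with $Y\subseteq X$ critical.

They form a finite partition of $V$, which we take from [10]. Cells of the last two kinds are *dummy cells*.

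If $X\subseteq X'$, then every $X'$-cell lies in an $X$-cell. Indeed, $\bigcup\mathcal K_{X'}(Y)$ lies in $\bigcup\mathcal K_X(Y)$ if $Y\subseteq X$. Otherwise a vertex of $Y\setminus X$ joins all its members in $G-X$. The same distinction shows:

- **(C1)** If $L$ is a component of $G-X$ and $X'\supseteq X$ meets $L$, then $L$ is a union of $X'$-cells.

Let $G_X$ be the finite simple graph on the $X$-cells in which two cells are adjacent if $G$ has an edge between them. No two dummy cells are adjacent. The *star* of a dummy cell consists of that cell and its edges in $G_X$. Routing through one component of each dummy cell, we obtain:

- **(C2)** Every cycle of $G_X$ is the image of a cycle of $G$ that traverses it once.

Inclusion of cells defines simplicial maps $G_{X'}\to G_X$. We put
$$\hat G=\varprojlim\,(G_X\mid X\in\mathcal X),$$
with projections $p_X$.

A point of $\hat G$ all of whose coordinates are vertices is a *node*. Its coordinates are *its cells*. The nodes form a compact totally disconnected set $\hat V\supseteq V$.

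Two distinct nodes whose images are adjacent in all large $G_X$ span an arc, an *edge* of $\hat G$. Every point that is not a node is an inner point of exactly one edge. As dummy cells are non-adjacent, every edge has an end in $V$. The edges with both ends in $V$ are those of $G$. The others are the *limit edges*. Thus $\hat G$ realises a profinite graph in the sense of [16].

**Proposition 3.1.1.**

1. *$\hat G$ is a continuum, and $G$ is a dense subspace of it.*
2. *The nodes outside $V$ are the ends and the critical sets of $G$. Each lies in the closure of a countable set of vertices. The limit edges join every end to the vertices dominating it, and every critical set to its elements.*
3. *If $G$ is locally finite, then $\hat G=|G|$.*

*Proof.* (1) Each $p_X$ maps $G$ continuously onto $G_X$. Small metric balls around points of $G$ are preimages of open sets under suitable $p_X$. Now apply (I1).

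(2) For critical $Y$, the cells $\bigcup\mathcal K_X(Y)$ with $X\supseteq Y$ define a node. It is the limit of any sequence of vertices from distinct members of $\mathcal K_Y(Y)$. Every ray also converges to a node. By (C1), distinct ends and critical sets give distinct nodes.

Let $\xi\notin V$ be a node that is not critical. For every $X$, some cell of $\xi$ lies in a single component of $G-X$. By (T3) these components define an end, whose rays converge to $\xi$.

Finally, $x\xi$ is an edge if and only if $x$ has a neighbour in every cell of $\xi$. This gives the description of the limit edges.

(3) Here there are no critical sets and no limit edges. So the natural map $|G|\to\hat G$ is a continuous bijection from a compact space to a Hausdorff space. ∎

The *bundle* of an edge $f$ of $G_X$ is the set of edges of $\hat G$ that $p_X$ maps onto $f$. These edges share an end in $X$, and at least one of them belongs to $G$. A bundle is an inverse limit of finite sets, and $p_X^{-1}(\mathring f)$ is the product of this totally disconnected space with $(0,1)$.

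A *closed subgraph* is a closed set $S\subseteq\hat G$ that contains every edge whose interior it meets. Then $S_X:=p_X(S)$ is a subgraph of $G_X$. The closure of any union of nodes and edges is a closed subgraph. Its edges at a vertex $x\in V$ are the limits of edges at $x$ in that union.

### 3.2 Chains and thin sums

A *chain* is a family $z=(z_X\mid X\in\mathcal X)$ of edge sets $z_X\subseteq E(G_X)$ that is compatible under pushing forward. It suffices to specify $z_X$ for a cofinal set of $X$. The chains form a compact vector space over $\mathbb F_2$.

A chain $z$ is *even* if every $z_X$ is even. Its *trace* is the set of edges $uv\in E$ that lie in $z_X$ for $X\supseteq\{u,v\}$. A family of chains is *thin* if, for every $X$, only finitely many members have a non-zero $X$-coordinate. Its *sum* is taken coordinatewise.

A set $D$ of edges of $\hat G$ is *locally finite* if it has finitely many edges at each vertex of $G$. It then defines a chain, in which $D_X$ consists of the edges whose bundle meets $D$ oddly. Every edge of $\hat G$ lies in a bundle containing no other edge of $D$. Hence this chain determines $D$, and $\hat V\cup\bigcup D$ is closed. We identify $D$ with its chain.

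As every bundle meets $E$, the finite subsets of $E$ are dense among the chains. If $G$ is locally finite, chains are just subsets of $E$, and a family is thin if and only if each edge lies in finitely many of its members.

A chain $z$ *lives in* a closed subgraph $S$ if $z_X\subseteq E(S_X)$ for all $X$. The chains living in $S$ form a closed linear subspace. By (I2), a locally finite edge set lives in $S$ if and only if its edges lie in $S$.

**Lemma 3.2.1.** *Every chain $z$ lives in a least closed subgraph, its support $\operatorname{supp}z$. The edges of $G$ in the support form the trace of $z$.*

*Proof.* Let $\Sigma_X$ be the set of edges of $G_X$ that are images of an edge of $z_{X'}$ for some $X'\supseteq X$. Let $S$ be the closure of the union of all edges $e$ with $p_X(e)\in\Sigma_X$ for all large $X$.

Every $f\in\Sigma_X$ has a preimage in $\Sigma_{X'}$ for each $X'\supseteq X$. By (I1), the bundle of $f$ contains one of the edges $e$ above. So $z$ lives in $S$.

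If $z$ lives in $S'$, then $\Sigma_X\subseteq E(S'_X)$ for all $X$, so $S\subseteq S'$ by (I2). The last assertion holds because an edge $uv\in E$ is alone in its bundle once $u,v\in X$. ∎

**Lemma 3.2.2.** *Suppose that every $x\in V$ has bounded degree in the sets $z_X$ with $x\in X$. Then the chain $z$ is a locally finite edge set.*

*Proof.* The degree of $x$ in $z_X$ does not decrease as $X$ grows, so it is eventually constant. From then on, the bonding maps are bijections between the edges at $x$ in these sets. This defines a finite set of edges of $\hat G$ at $x$ that has the same parity as $z$ on every bundle at $x$. For an edge of $G$, the choices made at its two ends agree. Take the union over all $x$. ∎

### 3.3 Circles and arcs

*Arcs* and *circles* are homeomorphic images of $[0,1]$ and $S^1$.

**Lemma 3.3.1.** *Every circle $C\subseteq\hat G$ is a closed subgraph and is the closure of its edges. It has exactly two edges at each of its points in $V$. For every $X$ there is a finite cycle $C'\subseteq G$ with $p_X(C')=p_X(C)$ and $C'_X=C_X$.*

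*Proof.* The components of $p_X^{-1}(\mathring f)$ are interiors of edges. A component of $C\cap p_X^{-1}(\mathring f)$ is an open arc that is closed in one of these interiors, so it equals that interior. Thus $C$ is a closed subgraph. Its edges are dense in it because $\hat V$ is totally disconnected. A small neighbourhood of $x\in V$ consists of half-open edges at $x$, which gives the assertion about degrees.

For the last assertion we may enlarge $X$ so that it meets $C$. Let $e_1,\dots,e_k$ be the edges of $C$ with an end in $X$. Deleting their interiors leaves disjoint arcs or points $A_1,\dots,A_k$. Each $A_i$ is connected and has all its edges collapsed by $p_X$, so $p_X(A_i)$ is a vertex.

Choose $X'\supseteq X$ so that the connected graphs $p_{X'}(A_i)$ are disjoint and the edges $p_{X'}(e_i)$ are distinct. Joining these edges by paths in the graphs $p_{X'}(A_i)$ gives a cycle of $G_{X'}$. Lift it to $G$ by (C2). ∎

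The edge set of a circle is a *circuit*, and we denote both by the same letter. By the lemma, circuits are non-zero even chains. The *cycle space* $\mathcal C(G)$ is the set of sums of thin families of circuits.

**Lemma 3.3.2.** *Let $Y$ be a critical node. No circuit has exactly one edge at $Y$. Every connected closed subgraph $S\supsetneq\{Y\}$ has an edge at $Y$.*

*Proof.* For $X\supseteq Y$, all edges of $G_X$ at the cell $p_X(Y)$ end in the finite set $Y$. A circuit $C$ has finitely many edges at the vertices of that set. So for large $X$, the degree of this cell in $C_X$ is the number of edges of $C$ at the node $Y$. This number is therefore even.

For large $X$, the connected graph $S_X$ has an edge at $p_X(Y)$. By (I1) and (I2), $S$ has an edge at $Y$. ∎

The next proof follows the argument of Thomassen and Vella [19] that graph-like continua are locally connected.

**Lemma 3.3.3.** *Let $G$ be countable and let $a\ne b$ be nodes. Let $D$ be a locally finite edge set with $\partial D_X=p_X(a)+p_X(b)$ for all $X$. Then there is an $a$–$b$ arc whose edges lie in $D$.*

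*Proof.* Put $S=\hat V\cup\bigcup D$. Let $Q_X$ be the component of $S_X$ containing $p_X(a)$. By the condition on $\partial D_X$, it also contains $p_X(b)$. Hence $Q=\varprojlim Q_X\subseteq S$ is a continuum containing $a$ and $b$. It is a closed subgraph, and it is metrisable because $\mathcal X$ is countable.

Fix $X$. Only finitely many edges of $Q$ are not collapsed by $p_X$. By (T5), deleting their interiors leaves finitely many components, and $p_X$ maps each of them to a vertex. Cutting the deleted edges into short pieces, we write $Q$ as a finite union of connected sets with arbitrarily small images in $G_X$. Since $X$ was arbitrary, $Q$ is arcwise connected by (T5). ∎

## 4 Retractions onto smaller graphs

Reducing a graph to smaller ones along an increasing sequence of suitably closed vertex sets is a method of Nash-Williams [15], developed further in [13, 18]. We need a version that also controls the limit edges.

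### 4.1 Faithful vertex sets

A set $U\subseteq V$ is *faithful* if the following hold for every finite $X\subseteq U$.

- **(F1)** Any two vertices of $U$ that are joined by a path with no inner vertex in $X$ are joined by such a path in $G[U]$.
- **(F2)** Every component of $G-X$ with non-critical neighbourhood meets $U$. For every critical $Y\subseteq X$, infinitely many members of $\mathcal K_X(Y)$ meet $U$.

Let $U$ be faithful and put $H=G[U]$. For finite $X\subseteq U$, the components of $H-X$ are the non-empty intersections of $U$ with components of $G-X$, and they have the same neighbourhoods. Hence $H_X=G_X$. Forgetting all other coordinates defines a continuous map $r\colon\hat G\to\hat H$.

Now let $X\in\mathcal X$ be arbitrary. Let $X^U$ consist of $X\cap U$ and one vertex of $U$ from each component of $G-(X\cap U)$ that meets both $X$ and $U$. This is a finite subset of $U$, and $X^U=X$ if $X\subseteq U$.

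**Lemma 4.1.1.** *For every $X^U$-cell $c$, the set $c\cap U$ lies in a single $X$-cell $j(c)$. This cell also contains every component of $G-U$ that lies in $c$ and avoids $X$.*

*Proof.* We may assume that $c$ is a dummy cell. For a component $L\subseteq c$ of $G-X^U$, obtain $L^\circ$ from $L$ by deleting the components of $G-U$ that meet $X$. Then $L^\circ$ avoids $X$.

If $L$ meets $U$, then by (F1) the set $L^\circ$ is connected and adjacent to all of $N(L)$. If $L$ misses $U$, then $L^\circ$ is $L$ or empty. We have to show that all the sets $L^\circ$ lie in one $X$-cell.

This is clear if $c$ is a single component. So let $c=\bigcup\mathcal K_{X^U}(Y)$. If $Y\not\subseteq X$, a vertex of $Y\setminus X$ joins all non-empty sets $L^\circ$ in $G-X$.

If $Y\subseteq X$, each $L$ is a component of $G-(X\cap U)$ that avoids $X^U$. So it cannot meet both $X$ and $U$. Hence $L^\circ\neq\emptyset$ implies that $L$ avoids $X$, and then $L\in\mathcal K_X(Y)$. ∎

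The maps $j\colon H_{X^U}\to G_X$ are simplicial and induced by the inclusion $H\subseteq G$. So this inclusion extends to a continuous map $\iota\colon\hat H\to\hat G$, and $r\iota$ is the identity. We use $\iota$ to identify $\hat H$ with the closure of $H$ in $\hat G$. Then $\rho_U:=\iota r$ is a retraction of $\hat G$ onto $\hat H$, and
$$p_X\,\rho_U=j\,p_{X^U}.\tag{$*$}$$

The retraction maps nodes to nodes and is linear on edges. By $(*)$ it acts linearly and continuously on chains, preserving evenness. If $z$ lives in $S$, then $\rho_Uz$ lives in $\rho_U(S)$. The trace of $\rho_Uz$ is the part of the trace of $z$ inside $H$. The chains of $\hat H$ are identified with the chains fixed by $\rho_U$, and this identification respects supports and thin sums.

A *tower* is an increasing family $(W_\beta\mid\beta\le\lambda)$ of faithful sets, indexed by ordinals, that takes unions at limit ordinals. We abbreviate $\rho_{W_\beta}$ to $\rho_\beta$.

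**Lemma 4.1.2.** *Let $U\subseteq U'$ be faithful.*

1. *For finite $X\subseteq U$ we have $p_X\rho_U=p_X$. Moreover, $\rho_U\rho_{U'}=\rho_U$.*
2. *$\rho_U$ maps every component $K$ of $G-U$ to a single node $\xi_K\notin V$. If $K$ avoids $U'$, then $\rho_{U'}$ also maps $K$ to $\xi_K$.*
3. *For every tower and every $X$, the indices split into finitely many intervals on which $X^{W_\beta}$ and $j$ can be chosen to be constant. Every interval but the first starts at a successor ordinal.*

*Proof.* Statement (1) follows from the definitions, since a point of $\hat H$ is determined by its coordinates with $X\subseteq U$.

(2) For every finite $X\subseteq U$, the set $K$ lies in one dummy cell. These cells define $\xi_K$. Suppose that $K$ avoids $U'$. By Lemma 4.1.1 and $(*)$, we have $p_X(\xi_K)=p_X(K)$ for all finite $X\subseteq U'$. As $\xi_K$ lies in the closure of $G[U']$, it equals $\rho_{U'}(K)$.

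(3) The set $X\cap W_\beta$ grows finitely often. While it is constant, the finite set of components of $G-(X\cap W_\beta)$ meeting both $X$ and $W_\beta$ can only grow. Neither grows at a limit ordinal. Between two changes we can keep the same set $X^{W_\beta}$, and then $j$ stays the same too. ∎

### 4.2 Exhausting an uncountable graph

Given a closed subgraph $S$, call $U$ *$S$-faithful* if it is faithful and $\rho_U(S)\subseteq S$.

**Lemma 4.2.1.** *Let $S$ be a closed subgraph.*

1. *Every infinite vertex set lies in an $S$-faithful set of the same cardinality.*
2. *If $G$ is uncountable, there is a tower $(W_\beta\mid\beta\le\lambda)$ of $S$-faithful sets with $W_\lambda=V$ and $|W_\beta|<|V|$ for $\beta<\lambda$, such that each $W_{\beta+1}\setminus W_\beta$ is non-empty and lies in one component of $G-W_\beta$. We may require $W_0$ to contain any given finite set.*

*Proof.* (1) Conditions (F1) and (F2) ask for countably many witnessing vertices per finite set of parameters. In addition, for every $X$ and every vertex or edge of $S_X$, choose a node or edge of $S$ mapping onto it. By Proposition 3.1.1, some countable vertex set has all the chosen nodes, and the ends of all the chosen edges, in its closure. Close the given set under all these witnesses in $\omega$ steps.

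The resulting set $U$ is faithful. For finite $X\subseteq U$, the retraction $\rho_U$ fixes the nodes and edges chosen for $X$. So $S\cap\hat H$ and $S$ have the same image in $G_X$. By (I2) applied in $\hat H$, we get $\rho_U(S)\subseteq S\cap\hat H$.

(2) The union of a well-ordered increasing family of faithful sets is faithful. If they are all $S$-faithful, then so is their union, by Lemma 4.1.2(3) and (I2). So (1) yields a tower $(U_\alpha\mid\alpha\le|V|)$ of $S$-faithful sets that ends in $V$ and has $|U_\alpha|\le|\alpha|+\aleph_0$.

We refine every step $U=U_\alpha\subseteq U_{\alpha+1}=U'$ by adding the non-empty sets $U'\cap K$ one at a time, where $K$ runs through the components of $G-U$. It remains to show that
$$W=U\cup\Big(U'\cap\bigcup\mathcal K\Big)$$
is $S$-faithful for every set $\mathcal K$ of components of $G-U$. Let $X\subseteq W$ be finite.

For (F1), take a suitable path in $G[U']$ between two vertices of $W$. Each of its maximal stretches outside $W$ is preceded and followed by a vertex of $U$. Replace the stretch by a path in $G[U]$, using (F1) for $U$ and $X\cap U$.

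For (F2), let $L$ be a component of $G-X$ that meets $U'$ but not $W$. Every vertex of $N(L)$ has a neighbour in $L\cap U'$. Since there are no edges between $U'\setminus W$ and $W\setminus U$, we have $N(L)\subseteq U$. By (F2) for $U$, the set $N(L)$ is critical and infinitely many members of $\mathcal K_X(N(L))$ meet $U$. So (F2) for $W$ follows from (F2) for $U'$.

Finally, let $K$ be a component of $G-U$. By Lemma 4.1.2(2), the map $\rho_W$ agrees on $K\cup U$ with $\rho_U$ if $K\notin\mathcal K$, and with $\rho_{U'}$ if $K\in\mathcal K$. Thus $\rho_W(y)\in\{\rho_U(y),\rho_{U'}(y)\}$ for every point $y$ of $G$. This condition is closed, so it holds on all of $\hat G$. Hence $\rho_W(S)\subseteq S$. ∎

## 5 The cycle space

A *decomposition* of a chain $z$ is a thin family of circuits with sum $z$, all contained in $\operatorname{supp}z$, no two of which share an edge of $G$.

Call a subset of $\hat G$ *$X$-flat* if $p_X$ maps it into the star of a dummy cell. A circle in an $X$-flat set has $X$-coordinate zero, since a star contains no cycle.

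### 5.1 Countable graphs

Our first lemma holds for all graphs.

**Lemma 5.1.1.** *For every even chain $z$ and every $X$, the support of $z$ contains a locally finite even edge set $D$ with $D_X=z_X$.*

*Proof.* Put $S=\operatorname{supp}z$ and $m=|E(G_X)|$. For $X'\supseteq X$, let $\mathcal D_{X'}$ be the collection of even sets $F\subseteq E(S_{X'})$ that push forward to $z_X$ and in which every vertex of $X'$ has degree at most $2m$.

The set $z_{X'}$ is a sum of cycles of $S_{X'}$. The push-forwards of these cycles span a space of dimension at most $m$ that contains $z_X$. Hence a sum of at most $m$ of the cycles pushes forward to $z_X$, and $\mathcal D_{X'}\ne\emptyset$.

Pushing forward does not increase degrees at vertices of $G$. So the $\mathcal D_{X'}$ form an inverse system. By (I1) and Lemma 3.2.2, an element of its limit is the required set $D$. ∎

**Lemma 5.1.2.** *If $G$ is countable, then every even chain has a decomposition.*

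*Proof.* First let $D$ be a locally finite even edge set. It is countable. For $e=ab\in D$, Lemma 3.3.3 applied to $D-e$ gives a circuit in $D$ through $e$. Deleting this circuit leaves a locally finite even set. Going through an enumeration of $D$, we see that $D$ is a disjoint union of circuits.

Now let $z$ be any even chain. Choose finite sets $\emptyset=X_0\subseteq X_1\subseteq\cdots$ exhausting $V$. Starting from $z^0=z$, we construct even chains $z^n$ whose $X_n$-coordinate is zero.

Given $z^n$ and a dummy $X_n$-cell $d$, define a chain $z^{n,d}$ as follows. For $X\supseteq X_n$, its $X$-coordinate consists of the edges of $z^n_X$ with an end inside $d$. This chain is even. Indeed, cells inside $d$ keep their degree, and the degree of $x\in X_n$ is even because $xd\notin z^n_{X_n}$. The support of $z^{n,d}$ is $X_n$-flat and contained in that of $z^n$. Moreover $z^n=\sum_dz^{n,d}$, since $z^n$ has no edge inside $X_n$.

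By Lemma 5.1.1, choose a locally finite even set $D^{n,d}$ in $\operatorname{supp}z^{n,d}$ with the same $X_{n+1}$-coordinate as $z^{n,d}$. Put
$$z^{n+1}=z^n+\sum_dD^{n,d}.$$
This chain lives in $\operatorname{supp}z^n$, and its $X_{n+1}$-coordinate is zero. For fixed $n$ the sets $D^{n,d}$ are disjoint. Their edges in $G$ belong to the trace of $z^n$, and hence not to the trace of any later chain. So no edge of $G$ lies in two of the sets $D^{n,d}$.

Split every $D^{n,d}$ into disjoint circuits. Given $X$, choose $n$ with $X\subseteq X_n$. All circuits from stage $n$ onwards have $X_n$-coordinate zero, by flatness. The earlier stages involve finitely many locally finite sets, so only finitely many of their circuits meet $X$. Hence the family of all our circuits is thin. Its sum agrees with $z+z^n$ at $X$, and therefore with $z$. ∎

### 5.2 Arbitrary graphs

**Theorem 5.2.1.** *Let $G$ be any connected graph. The following are equivalent for every chain $z$:*

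1. *$z\in\mathcal C(G)$.*
2. *For every $X$, the set $z_X$ meets every cut of $G_X$ evenly.*
3. *$z$ is a limit of finite sums of finite cycles of $G$.*
4. *$z$ is the sum of a thin family of circuits no two of which share an edge of $G$.*

*The circuits in (4) can be chosen inside the support of $z$.*

*Proof.* Clearly (4) implies (1), and (1) implies (2) by Lemma 3.3.1. Statements (2) and (3) are equivalent by (C2). It remains to show that every even chain $z$ has a decomposition. We use induction on $|V|$, starting from Lemma 5.1.2.

Let $G$ be uncountable. Take a tower as in Lemma 4.2.1 for $S=\operatorname{supp}z$. For $\beta<\lambda$ put
$$w_\beta=\rho_{\beta+1}z+\rho_\beta z .$$
This is an even chain of the smaller graph $G[W_{\beta+1}]$, and it lives in $S$. Its trace consists of the edges in the trace of $z$ that lie in $G[W_{\beta+1}]$ but not in $G[W_\beta]$.

**Claim.** *The support of $w_\beta$ is $X$-flat for every finite $X\subseteq W_\beta$.*

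*Proof of the Claim.* Let $K$ be the component of $G-W_\beta$ containing $W_{\beta+1}\setminus W_\beta$. Let $P$ be the preimage under $p_X$ of the star of the dummy cell containing $K$. This is a closed subgraph.

Let $e\in E$. If $e$ has no end in $K$, then $\rho_{\beta+1}(e)=\rho_\beta(e)$ by Lemma 4.1.2(2). If it has one, then $\rho_{\beta+1}(e)$ and $\rho_\beta(e)$ both lie in $P$ by Lemma 4.1.2(1).

So the continuous linear map $\rho_{\beta+1}+\rho_\beta$ sends every finite subset of $E$ to a chain living in $P$. By density it does so for every chain. ⋄

By induction, $\rho_0z$ and all the $w_\beta$ have decompositions. We show that together these form a decomposition of $z$. All their circuits lie in $S$. No two share an edge of $G$, because the traces of $\rho_0z$ and of the $w_\beta$ are disjoint.

Fix $X$ and consider the intervals from Lemma 4.1.2(3). Suppose that $\beta$ and $\beta+1$ lie in the same interval. Then $X':=X^{W_{\beta+1}}$ is a subset of $W_\beta$. A circuit $C$ in the decomposition of $w_\beta$ is fixed by $\rho_{\beta+1}$. By $(*)$, the set $C_X$ is therefore a push-forward of $C_{X'}$, which is zero by the Claim.

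So only $\rho_0z$ and finitely many of the $w_\beta$ contribute circuits with a non-zero $X$-coordinate, and each contributes finitely many. Hence our family is thin. Since $(\rho_\beta z)_X$ is constant on each interval, the contributions telescope to $(\rho_\lambda z)_X=z_X$. ∎

**Corollary 5.2.2.** *A set $D\subseteq E$ meets every finite cut of $G$ evenly if and only if it is a disjoint union of traces of circuits.*

*Proof.* A finite cut of $G$ is also a cut of $G_X$ as soon as $X$ contains the ends of its edges. So the trace of a circuit meets it evenly, and so does any disjoint union of such traces.

Conversely, suppose that $D$ meets every finite cut evenly. Fix $X$ and put $F=D\cap E(G[X])$. Let $Q$ be a component of $G_X-E(G[X])$. The edges leaving $Q$ lie in $G[X]$ and form a finite cut of $G$. Hence $Q$ contains an even number of vertices of $\partial F$. Adding paths inside these components, we extend $F$ to an even set in $G_X$ without changing it on $G[X]$.

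The sets of such extensions form an inverse system. By (I1), some even chain has trace $D$. Now apply Theorem 5.2.1. ∎

A set $\mathcal F\subseteq\mathcal C(G)$ *generates* $\mathcal C(G)$ if its finite sums are dense. By (C2), this means that for every $X$ the $X$-coordinates of its members span the cycle space of $G_X$.

## 6 Topological spanning trees

### 6.1 Introduction

A *topological spanning tree* (TST) of $G$ is a connected closed subgraph of $\hat G$ that contains $V$ and contains no circle. By Theorem 5.2.1, no non-zero even chain lives in a TST. The next lemma shows that a TST is uniquely arcwise connected.

Kurkofka [10] asks for more of a tree: any two of its points should form a continuum together with the points separating them. This cannot be had even for an infinite star, where no point separates the two ends of the limit edge.

**Lemma 6.1.1.** *Every connected closed subgraph $S$ of $\hat G$ is arcwise connected.*

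*Proof.* It suffices to join two nodes $a\neq b$ of $S$. If $G$ is uncountable, take a countable $S$-faithful set $U$ with $a$ and $b$ in its closure. Replacing $G$ by $G[U]$ and $S$ by $\rho_U(S)$, we may assume that $G$ is countable.

For every $X$, consider the sets $F\subseteq E(S_X)$ with $\partial F=p_X(a)+p_X(b)$ and degree at most 2 at every vertex of $X$. A path in $S_X$ provides one, and they form an inverse system. Now apply (I1) and Lemmas 3.2.2 and 3.3.3. ∎

### 6.2 Existence

Profinite graphs in general need not have closed spanning trees [16], so compactness alone cannot give the next theorem. Case 2 of its proof adapts the envelopes of Kurkofka and Pitz [12].

**Theorem 6.2.1.** *Every connected graph has a topological spanning tree.*

*Proof.* A *region* of $G$ is a component $R$ of $G-Z$ for some $Z\in\mathcal X$. By (C1), the closure $\overline R$ of its vertex set is open and closed in $\hat V$. A *TST of $R$* is a connected closed subgraph with node set $\overline R$ that contains no circle. We prove by induction on $|V|$ that every region has a TST. The theorem is the case $Z=\emptyset$.

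Suppose first that $G$ is countable. Let $T$ be the closure of a normal spanning tree $F$ of $R$. Consider any $X\supseteq Z$ for which $X\cap R$ is non-empty and down-closed in $F$. By (T2), components of $R-X$ with the same neighbourhood are attached by $F$ to the same vertex. So every dummy cell in $R$ is a leaf of $T_X$, and $T_X$ is a tree. As these $X$ are cofinal, $T$ contains no circle.

Now let $G$ be uncountable. Take a tower as in Lemma 4.2.1, for $S=\hat G$, such that $W_0$ contains $Z$ and a vertex of $R$. Then $R\cap W_\beta$ is a region of $G[W_\beta]$. We construct increasing TSTs $T_\beta$ of these regions with
$$\rho_\gamma(T_\beta)=T_\gamma\quad\text{for all }\gamma\le\beta .$$
The tree $T_0$ exists by induction, and $T_\lambda$ will be the tree we want.

At a limit ordinal $\beta$, let $T_\beta$ be the closure of the union of the earlier trees. It is connected, and the displayed equations hold by continuity. A circle $C\subseteq T_\beta$ would have $C_X\ne0$ for some finite $X\subseteq W_\beta$, say $X\subseteq W_\gamma$ with $\gamma<\beta$. Then $\rho_\gamma C$ would be a non-zero even chain living in $T_\gamma$, which is impossible.

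For the successor step, write $W=W_\beta$, $T=T_\beta$, $G'=G[W_{\beta+1}]$ and $K=W_{\beta+1}\setminus W$. Let $K^+$ be the component of $G-W$ containing $K$, and let $\xi=\rho_\beta(K^+)$. If $K^+$ avoids $R$, we keep $T$. Otherwise $K^+\subseteq R$. Then $\xi$ lies in the closure of $R\cap W$ by (C1), so $\xi\in T$. By Lemma 4.1.2(1), it suffices to extend $T$ to a TST $T'$ of $R\cap W_{\beta+1}$ with $\rho_\beta(T')=T$.

**Case 1: $Y=N(K^+)$ is finite.** By (F2), the set $Y$ is critical, and $\xi$ is the node $Y$. The set $K$ is a region of $G'$ with neighbourhood $Y$, so it has a TST $T_K$ by induction. This is disjoint from $T$, because $\rho_\beta$ maps it to $\xi$ and $\xi\notin\overline K$.

By Lemma 3.3.2, the tree $T$ has an edge $y\xi$ with $y\in Y$. Join $T_K$ to $T$ by an edge from $K$ to $y$. As $\rho_\beta$ maps this edge onto $y\xi$, the result is a suitable $T'$.

**Case 2: $N(K^+)$ is infinite.** From now on, cells and neighbourhoods refer to $G'$, except that $N(K^+)$ keeps its meaning. Say that a vertex set *converges* to $\xi$ if every cell of $\xi$ contains all but finitely many of its vertices. The set $N(K^+)$ converges to $\xi$ in the closure of $G[W]$, by the definition of $\xi$, and hence also in $\hat G'$.

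Let $\Delta$ be the set of vertices in $K$ that are joined to $\xi$ by a limit edge. Let $\mathcal R$ be a maximal set of disjoint rays in $G[K]-\Delta$ that converge to $\xi$. Let $A$ consist of $\Delta$ and the vertices of these rays.

The set $M=N(K^+)\cup A$ converges to $\xi$. Indeed, the $X$-cell of $\xi$ contains $\Delta\setminus X$, all rays of $\mathcal R$ that avoid $X$, and tails of the finitely many other rays.

**Claim 1.** *Every component $L$ of $G[K]-A$ has a finite neighbourhood, and this neighbourhood meets $A$.*

*Proof of the Claim.* We have $N(L)\subseteq M$. Suppose that $N(L)$ is infinite. Attach each of its vertices to $L$ by a single edge, and apply (T1). We obtain a ray in $L$ converging to $\xi$, or a vertex of $L$ with a neighbour in every cell of $\xi$. This contradicts the choice of $\mathcal R$ or of $\Delta$.

If $N(L)$ missed $A$, it would lie in $W$. By (F1), the component of $G-N(L)$ containing $L$ would then miss $W$, so it would be $K^+$. But $K^+$ has an infinite neighbourhood. ⋄

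So each such $L$ is a region of $G'$ and has a TST $T_L$ by induction. For every set $Y$ of the form $N(L)$, fix a vertex $\pi(Y)\in Y\cap A$. Let $e_L$ be an edge from $L$ to $\pi(N(L))$.

Let $T_K$ be the closure of the union of $\xi$, the edges $v\xi$ with $v\in\Delta$, the rays in $\mathcal R$, and all the sets $T_L\cup e_L$. It is connected, it contains $K$, and $\rho_\beta(T_K)=\{\xi\}$.

**Claim 2.** *Every edge added by taking this closure joins a critical node $Y$ to $\pi(Y)$, where $Y=N(L)$ for infinitely many $L$.*

*Proof of the Claim.* Such an edge $x\eta$ is a limit of edges $e_L$ at a vertex $x\in A$. We have $\eta\ne\xi$, since otherwise $x\in\Delta$ and the edge was already present.

As $M$ converges to $\xi$, there is an $X\ni x$ such that the $X$-cell of $\eta$ avoids $M$. For every $X'\supseteq X$, the $X'$-cell of $\eta$ contains infinitely many $L$ that avoid $X'$ and have $e_L$ ending in $x$. Their neighbours lie in $M$ and hence in $X$. So these $L$ are components of $G'-X'$ lying in a common cell. They therefore share a critical neighbourhood $Y$, with $\eta=Y$ and $x=\pi(Y)$. ⋄

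Suppose that $T_K$ contains a circle $C$. The open set $\overline L$ of nodes contains neither $\xi$ nor any node $Y$ from Claim 2. So each such $Y$ has exactly one edge in $T_K$, and $C$ does not use this edge by Lemma 3.3.2.

Also, $e_L$ is the only edge of $T_K$ with exactly one end in $\overline L$. Since $C$ is even and $L$ is a union of cells, $C$ does not use $e_L$. As $C\not\subseteq T_L$, it uses no edge of $T_L$ either.

Only the rays and the edges $v\xi$ remain. But then $C$ has degree 1 at a vertex of $\Delta$ or at its first vertex on a ray, contrary to Lemma 3.3.1.

So $T_K$ contains no circle. Since $T\cap T_K=\{\xi\}$, we may take $T'=T\cup T_K$. ∎

### 6.3 Fundamental circuits

Let $T$ be a TST. By Lemma 6.1.1, every edge $e\in E$ outside $T$ lies on a circle $C_e\subseteq T\cup e$. This is its *fundamental circuit*.

**Theorem 6.3.1.** *The fundamental circuits of any topological spanning tree generate $\mathcal C(G)$.*

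*Proof.* Fix $z\in\mathcal C(G)$ and $X$. There is an $X'\supseteq X$ such that every even subset of $E(T_{X'})$ pushes forward to zero in $G_X$. Otherwise (I1) would give a non-zero even chain living in $T$.

For every edge $f\in z_{X'}\setminus E(T_{X'})$, choose an edge $e(f)\in E$ in its bundle. Then the $X'$-coordinate of $z+\sum_fC_{e(f)}$ is an even subset of $E(T_{X'})$. Hence $z$ and $\sum_fC_{e(f)}$ agree at $X$. ∎

Thin sums of fundamental circuits would not suffice here. In the example from the introduction, the closure of the ray $xv_0v_1\ldots$ is a TST, and no infinite set of its fundamental circuits is thin.

## 7 Peripheral circles and planarity

For a circle $C$, write $V(C)=C\cap V$. A *chord* of $C$ is an edge of $\hat G$ that is not in $C$ but has both ends on $C$. We call $C$ *peripheral* if it has no chord and $G-V(C)$ is non-empty and connected.

### 7.1 Tutte's generating theorem

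The rerouting in the next proof is the classical bridge argument behind Tutte's theorem [20].

**Theorem 7.1.1.** *The peripheral circuits of a 3-connected graph generate its cycle space.*

*Proof.* For finite $G$ this is Tutte's theorem, so let $G$ be infinite. Fix $X$ and a set $F\subseteq E(G_X)$ that meets some cycle of $G_X$ oddly. Call a chain $z$ *$F$-odd* if $|z_X\cap F|$ is odd. By linear algebra, it suffices to find an $F$-odd peripheral circuit.

For $B\subseteq V$, let $\mathcal D(B)$ be the set of $F$-odd even chains that have, in all coordinates, degree at most 2 at every vertex of $G$ and degree 0 at every vertex of $B$. This set is compact. Its elements are locally finite edge sets by Lemma 3.2.2. Each of them contains an $F$-odd circuit by Theorem 5.2.1.

By (C2), some finite cycle is $F$-odd, so $\mathcal D(\{v\})\neq\emptyset$ for some vertex $v$. By compactness and Zorn's lemma, there is a maximal non-empty connected set $B$ with $\mathcal D(B)\ne\emptyset$. Put $N=N(B)$. Maximality gives:

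- **(M)** Every $F$-odd circle that avoids $B$ contains all of $N$.

Let $C$ be any $F$-odd circle avoiding $B$. Then $B$ is a component of $G-V(C)$.

Call a chord or a finite path $P$ *crossing* if it avoids $B$, meets $C$ exactly in its two ends, and both open arcs of $C$ between these ends meet $N$. There is no crossing $P$. Indeed, the two other circles in $C\cup P$ sum to $C$, so one of them is $F$-odd, and it misses a vertex of $N$.

**Claim.** *$V(C)=N=V\setminus B$.*

*Proof of the Claim.* Suppose that $w\in V(C)\setminus N$. Then $|N|\ge3$, since $N$ separates $w$ from $B$. As $w$ is isolated in $\hat V$, it lies in a component $I$ of $C\setminus\overline N$. This is an open arc with distinct ends $a,b\in\overline N$.

By 3-connectedness, some $w$–$B$ path in $G$ avoids $a$ and $b$. Before it enters $B$, it reaches $N$, and so it reaches $C\setminus\overline I$. Hence it has a subpath $P$ from $I$ to $C\setminus\overline I$ that avoids $B$ and meets $C$ only in its ends. These ends separate $a$ from $b$ on $C$. Since $a,b\in\overline N$, the path $P$ is crossing, a contradiction. Thus $V(C)=N$.

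Suppose that $G-V(C)$ has another component. It has three neighbours on $C$, and we can join them by a subdivided claw through this component. The claw and $C$ form three circles that sum to $C$, each of which misses one of the three neighbours. One of these circles is $F$-odd, contrary to (M). ⋄

Every $D\in\mathcal D(B)$ is itself a circuit. Indeed, an $F$-odd circuit in $D$ has two edges at every vertex of $V\setminus B$, so it contains all of $D$. By compactness and Zorn's lemma again, we may choose $C\in\mathcal D(B)$ so that its trace is maximal under inclusion.

Suppose that $C$ has a chord $uv$. This chord is not crossing. So one of the two $u$–$v$ arcs of $C$ has no inner point in $V$. As every edge has an end in $V$, that arc consists of two limit edges $u\xi$ and $\xi v$. In particular $uv\in E$.

One of the two circles in $C\cup uv$ through $uv$ is $F$-odd. If it is the one avoiding $\xi$, then its trace properly contains that of $C$. If it is the triangle $u\xi v$, then $V(C)=\{u,v\}$ by (M), so the trace of $C$ is empty while that of the triangle is not. Both cases contradict the choice of $C$. Hence $C$ is peripheral. ∎

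### 7.2 The criteria of MacLane and Kelmans

Call $\mathcal F\subseteq\mathcal C(G)$ *sparse* if, for a cofinal set of $X\in\mathcal X$, every edge of $G_X$ lies in $z_X$ for at most two members $z\in\mathcal F$. In particular, every edge of $G$ then lies in the traces of at most two members.

**Theorem 7.2.1.** *The following are equivalent for every 3-connected graph $G$:*

1. *$G$ is planar.*
2. *The peripheral circuits form a sparse set.*
3. *$\mathcal C(G)$ has a sparse generating set.*

*Proof.* Theorem 7.1.1 shows that (2) implies (3). If (3) holds, then (T4) shows that $G_X$ is planar for a cofinal set of $X$. Since $G[X]\subseteq G_X$, this gives (1).

Now let $G$ be planar. A critical set would have at least three vertices and give a $K_{3,3}$ minor. So there is none, and all cells are connected. The sets $X$ for which $G[X]$ is 2-connected are cofinal. Fix one of them, and an edge $f=xd$ of $G_X$ with $x\in X$. Suppose that three distinct peripheral circles $C_1,C_2,C_3$ have $f$ in their $X$-coordinates.

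For $i<j$, the circle $C_j$ has a node $\eta_{ij}$ outside $C_i$, because $C_i$ has no chord. For $i=1,2,3$ in turn, we make the following choices.

- Choose a finite set $X_i\supseteq X$ containing all earlier sets $X_h$ and all vertices of the earlier cycles $C'_h$. Make it so large that, for each $j>i$, the $X_i$-cell $c_{ij}$ of $\eta_{ij}$ is not in $p_{X_i}(C_i)$.
- Choose a non-empty finite connected subgraph $B_i$ of $G-V(C_i)$. Let it contain all vertices of the earlier cycles $C'_h$ that are not on $C_i$, and a vertex of each $c_{ij}$.
- Apply Lemma 3.3.1 to $C_i$ and $X_i\cup V(B_i)$ to obtain a finite cycle $C'_i$.

Then $C'_i$ avoids $B_i$. For $i<j$, the cell $c_{ij}$ avoids $C'_i$ and meets $C'_j$. Moreover, every edge of $C'_i$ lies on $C'_j$ or has an end in $B_j$. Indeed, an edge with both ends on $C_j$ belongs to $C_j$, and it lies inside $X_j$, where $C_j$ and $C'_j$ agree.

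Each $C'_i$ has exactly one of its two edges at $x$ in the bundle of $f$. Let $b$ be the set of these edges, and let $b'$ be the set of the other edges at $x$ on the three cycles.

Take a finite subgraph of $G$ that contains all the $C'_i$ and $B_i$, and a $B_i$–$C'_j$ path in $c_{ij}$ for all $i<j$. If $d$ is a dummy cell, then $d$ and $G-x-d$ are both connected. In that case include also a connected subgraph of $d$ joining the far ends of the edges in $b$, and a connected subgraph of $G-x-d$ doing the same for $b'$. Draw this finite graph on the sphere.

Let $D_i$ be the open disc bounded by $C'_i$ that does not contain $B_i$. Let $i<j$. The cycle $C'_i$ avoids $D_j$, so $D_j$ lies on one side of $C'_i$. Its boundary $C'_j$ has a vertex on the side containing $B_i$. Hence $D_i\cap D_j=\emptyset$.

The edges in $b$ are consecutive in the cyclic order of $b\cup b'$ at $x$. This is trivial if $d$ is a vertex in $X$. Otherwise it follows from the two disjoint connected subgraphs we included. So exactly two of the angles at $x$ between consecutive edges of $b\cup b'$ lie between an edge of $b$ and an edge of $b'$.

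Each $C'_i$ separates these two angles, so each $D_i$ contains one of them near $x$. Thus two of the three discs meet, a contradiction. ∎

## 8 Outlook

Our results leave several refinements open.

The circuits in Theorem 5.2.1 are disjoint on $E(G)$, like the trees in the packing theorem of [10], but they may share limit edges. We do not know whether they can always be made disjoint on those as well.

Generation in Theorem 7.1.1 means density. For locally finite graphs, Bruhn [2] writes every element of the cycle space as a thin sum of peripheral circuits. It would be good to know for which other graphs this is possible.

Theorem 7.2.1 assumes 3-connectedness, although the implication from (3) to (1) does not need it. We have not proved the converse for countable graphs of lower connectivity. Nor have we extended the criterion of Berger and Bruhn [1], which describes the cycle space by the degrees of vertices and ends.
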